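# Rigidity Thresholds and the Slip-System Scaling Law for Self-Consistent Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the self-consistent estimate of the effective stiffness of a composite or polycrystal whose grains may have modes that cost no energy and modes that are forbidden. Pores, fluids, rigid particles and crystals with few slip systems are all of this kind. For such media the self-consistent equation can fail to have a positive definite solution, and the classical thresholds for this failure rely on symmetry.

We determine the threshold for arbitrary anisotropy and texture, with grains of a common ellipsoidal shape. The equation has exactly one solution if and only if two families of dimension counts hold, and the standard iteration then converges geometrically. In particular, a linearly viscous polycrystal has a finite self-consistent viscosity if and only if its grains average more than three independent slip systems and jointly span all traceless strains. Finally, we prove the scaling law found computationally by Nebozhyn, Gilormini and Ponte Castañeda. With $k\in\{2,3,4\}$ independent soft slip systems and slip contrast $\Lambda$, the variational self-consistent flow stress has order $\Lambda^{(4-k)/2}$, for every stress exponent and every nondegenerate texture.

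## 1 Introduction

Any metal, rock or ice sheet is an aggregate of grains, and its overall stiffness has to be inferred from theirs. The standard tool is the *self-consistent estimate* [Bru35, Her54, Krö58, Hil65, Bud65]. Each grain is embedded in a homogeneous medium of unknown stiffness $X$, and $X$ is chosen so that the average strain in the grains equals the applied strain. This is a nonlinear equation for a positive definite tensor. We determine when it has a unique solution.

Two features of the materials make this question difficult.

*Feature 1: Anisotropy.* The grains are anisotropic, and the distribution of their orientations, called the *texture*, is rarely uniform. The unknown then has up to 21 components and enters through an integral with no general closed form.

*Feature 2: Degenerate Grains.* A grain may have *soft modes*, which cost no energy, such as shear in a fluid. It may also have *forbidden modes*, such as strains that no slip system can produce. Too many soft modes make the estimate lose rigidity, and too many forbidden modes make it infinite.

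*How many slip systems are enough?* A single crystal needs five independent slip systems to accommodate every traceless strain. Hutchinson [Hut77] found that the self-consistent estimate for hexagonal polycrystals remains finite with only four.

Nebozhyn, Gilormini and Ponte Castañeda [NGP00, NGP01] found a quantitative version. Suppose that $k$ independent systems are soft and the remaining systems are $\Lambda$ times harder. In the crystals they computed, the flow stress given by the variational self-consistent estimate grows like
$$\Lambda^{\gamma},\qquad \gamma=(4-k)/2,\tag{1}$$
whatever the stress exponent. This law has since served as a test for models of creep [LTP07]. To our knowledge, neither observation has been proved for general crystals and textures.

*From scalars to tensors.* For untextured aggregates of spheres, the equation reduces to one or two scalar equations. These give the classical critical fractions: $1/2$ for pores, $3/5$ for fluid inclusions, and $2/5$ for rigid particles in an incompressible matrix [Hil65, Bud65]. Without symmetry, $X$ can degenerate on any subspace of strains while remaining rigid on the others. We show that each subspace contributes one inequality, which involves only dimensions.

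### 1.1 Contributions

We state the results informally here. Section 2.2 outlines the proofs once the model is in place.

**The exact threshold.** Let $K$ be the space of soft modes of a random grain, and let $E$ be the space of strains of a plane wave in a random direction. The *soft count* requires
$$\mathbb E\dim(K\cap U)+\mathbb E\dim(E\cap U)<\dim U\qquad\text{for every subspace }U\neq0 .$$
The *hard count* is the dual condition on forbidden modes. Theorem 4.1 shows that the equation has exactly one solution if and only if both counts hold. Thus the threshold does not depend on the values of the finite, nonzero moduli.

**Computation.** Whenever the solution is unique, the usual fixed-point iteration converges to it from every positive definite starting point. Accuracy $\epsilon$ takes $O(\log(1/\epsilon))$ iterations, with a constant depending on the instance and the starting point.

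**Three-dimensional elasticity.** Theorem 4.4 reduces the counts to a short explicit list, which does not depend on the shape of the ellipsoid. It gives the four-system criterion for linearly viscous crystals and extends the classical fractions to arbitrary anisotropy. It also reveals an obstruction that the total number of soft modes does not detect.

**The scaling law.** Theorem 5.1 proves (1) for every crystal and every stress exponent, under a mild condition on the texture. Every texture with a density satisfies this condition.

### 1.2 Related Work

The anisotropic equation that we study is the one in Willis [Wil77]. It assumes a common ellipsoidal shape for all grains. When phases have different shapes, the thresholds depend on their aspect ratios [Ber80], and we do not treat that case.

The closest analysis of degenerate grains is by Kowalczyk-Gajewska [Kow09]. She discusses existence and uniqueness for untextured single-phase polycrystals with a linear constitutive law, including crystals with constrained modes. The effective tensor there is isotropic. We allow any texture and any mixture of phases, with soft and forbidden modes present together.

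For nondegenerate phases, both counts hold trivially. In that setting Milton [Mil85] and Avellaneda [Ave87] show that the estimate is realized by hierarchical microstructures. Embedded corrector problems [Can+18, Ehr+23] lead to related self-consistent equations under uniform ellipticity, and [Can+18] uses concavity of the energy in the exterior tensor. Our results concern the estimate itself. Scaling bounds valid for all microstructures are a different question, studied for example in [GK03].

Effective-medium thresholds of spring networks are known to agree with Maxwell's constraint count [FTG85]. Dimension conditions over all subspaces also govern robust scatter estimators [KT91] and Brascamp–Lieb inequalities [Ben+08]. The iteration of monotone concave maps, and their perturbation by a positive term, are standard devices of nonlinear Perron–Frobenius theory [Kra64, LN12].

## 2 Model of the Self-Consistent Medium with Degenerate Grains

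**Notation.** Let $V$ be a finite-dimensional Euclidean space. For a symmetric operator $A$ we write $A[v]=v\cdot Av$, and $\preceq$ is the order of quadratic forms. The orthogonal projection onto a subspace $W$ is $\pi_W$.

A random subspace $N$ *spans* if no proper subspace contains it almost surely. A *fixed vector* of $N$ is a nonzero vector that lies in $N$ almost surely. Thus $N$ spans if and only if $N^\perp$ has no fixed vector.

**Energies.** An *energy* $\ell:V\to[0,\infty]$ is a positive semidefinite quadratic form $L$ on a subspace $D$, extended by $+\infty$ outside $D$. Its space of soft modes is $K=\{z:\ell(z)=0\}$. The energy that is $0$ on a subspace $N$ and infinite elsewhere is denoted $\iota_N$.

For $Y\succ0$, define the symmetric operators
$$R_\ell(Y)[f]=\max_z\ \{2f\cdot z-\ell(z)-Y[z]\},\qquad \Gamma_N(Y)=R_{\iota_N}(Y).\tag{2}$$
The maximizer is $z=R_\ell(Y)f$. It is characterized by $z\in D$ and $f-Yz-Lz\perp D$. The operator $R_\ell(Y)$ has range $D$, lies between $0$ and $Y^{-1}$, and decreases when $\ell$ increases. If $D=V$, it equals $(L+Y)^{-1}$. Since $\Gamma_N(Y)Y$ is the $Y$-orthogonal projection onto $N$,
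$$\operatorname{tr}\big(Y\Gamma_N(Y)\big)=\dim N,\qquad \Gamma_N(Y)\,Y\,\Gamma_N(Y)=\Gamma_N(Y).\tag{3}$$

**Instance Description.** An *instance* $(\ell,E)$ has two components.

1. **Grains:** a random energy $\ell$, with its subspaces $K\subseteq D$. Its law records the phases, their volume fractions and the texture. We assume no integrability.
2. **Compatibility:** a random subspace $E$ that spans and has no fixed vector. Its law records the field equations and the grain shape.

An ellipsoidal shape corresponds to a random unit vector $\xi$ with a positive continuous density on the sphere. Write $u\odot\xi$ for the symmetric part of $u\otimes\xi$. The physical instances are the following.

| Problem | $V$ | $E$ |
|---|---|---|
| Conductivity, $d\ge2$ | $\mathbb R^d$ | $\mathbb R\xi$ |
| Compressible elasticity | symmetric $3\times3$ matrices | $E_\xi=\{u\odot\xi:u\in\mathbb R^3\}$ |
| Incompressible elasticity or viscous flow | traceless symmetric $3\times3$ matrices | $E^0_\xi=\{u\odot\xi:u\perp\xi\}$ |

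### 2.1 Solution Concept

For $X\succ0$, Hill's polarization and constraint tensors are
$$P(X)=\mathbb E\,\Gamma_E(X),\qquad H(X)=P(X)^{-1}-X.$$
We have $P(X)\succ0$ because $E$ spans. Moreover, $\Gamma_E(X)[f]=X^{-1}[f]$ only if $X^{-1}f\in E$. Since $E$ has no fixed vector, $P(X)\prec X^{-1}$, and so $H(X)\succ0$.

**Definition 2.1.** An operator $X\succ0$ is a *solution* if
$$\mathbb E\,R_\ell\big(H(X)\big)=P(X).\tag{4}$$
It is a *subsolution* if the left side is $\preceq P(X)$, and a *supersolution* if the left side is $\succeq P(X)$. Either is *strict* if the difference is definite.

For finite stiffnesses, (4) is the familiar equation $\mathbb E(L+H)^{-1}=(X+H)^{-1}$.

*Example 1: Insulating Spheres.* Take conductivity with uniform $\xi$. Let a fraction $\phi$ of the grains be insulating, and give the others conductivity $1$. For $X=xI$ we have $H=(d-1)xI$, and (4) gives $x=1-d\phi/(d-1)$. This is positive exactly when $d\phi+1<d$, which is the soft count for $U=V$.

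*Example 2: A Tight Count.* Take $d=2$ and uniform $\xi$, with half the grains insulating and half perfectly conducting. Both counts are equalities on $V$, and every positive multiple of $I$ is a solution.

*Example 3: A Hidden Obstruction.* In compressible elasticity, let a fraction $\phi<1$ of the grains have $K=E_\nu$ for a fixed direction $\nu$. These grains transmit no traction across planes normal to $\nu$. Suppose all other moduli are finite and positive. The soft count on $V$ reads $3\phi+3<6$ and always holds. The count on $U=E_\nu$ reads $3\phi+1<3$, and by Theorem 4.4 the threshold is $\phi=2/3$.

### 2.2 Technical Overview

**Bracketed Instances.** Equation (4) is the fixed-point equation of a monotone concave map $\Phi$. It is therefore easy to solve once a strict subsolution and a supersolution are known. The main task is to construct them.

**From Counts to Brackets.** We iterate $X\mapsto\Phi(X)+I$. If the iterates stay bounded, their limit is a strict supersolution. Otherwise we rescale $X$ and $H(X)$ *together*. The finite moduli disappear in the limit, and traces become dimensions by (3). This contradicts the hard count on the range of the limit of $X+H(X)$. The subsolution comes from the dual instance.

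**The Exponent $1/2$.** With three soft slip systems, the count on $V$ is tight. We show that the ideal medium, in which soft systems are free and all other modes are forbidden, still has a positive definite solution. Its multiples bracket the medium of finite contrast at the geometric mean of the soft and hard scales.

### 2.3 Reducing the Problem to a Monotone Iteration

The proofs of the next two lemmas are in Appendix A. When $D$ spans, define
$$G_\ell(Y)=\big(\mathbb E R_\ell(Y)\big)^{-1}-Y,\qquad \Phi=G_\ell\circ H.$$
Note that $H=G_{\iota_E}$, and that $D$ spans whenever a supersolution exists.

**Lemma 2.2.** *Suppose $D$ spans. For $Y\succ0$ and $e\in V$,*
$$\big(G_\ell(Y)+Y\big)[e]=\min\big\{\mathbb E\big(\ell(z)+Y[z]\big):z\text{ a bounded random vector},\ \mathbb Ez=e\big\}.\tag{5}$$
*The map $H$ is homogeneous of degree one. The map $\Phi$ is continuous, monotone and concave, with positive semidefinite values. It satisfies $\Phi(tX)\succeq t\Phi(X)$ for $0<t\le1$, and the reverse inequality for $t\ge1$. Finally, $X$ is a subsolution exactly when $\Phi(X)\succeq X$, and a supersolution exactly when $\Phi(X)\preceq X$. The same holds with strict inequalities.*

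The *dual instance* is $(\ell^*,E^\perp)$, where $\ell^*(\sigma)=\sup_z\{2\sigma\cdot z-\ell(z)\}$. The energy $\ell^*$ has domain $K^\perp$ and soft modes $D^\perp$. Passing to the dual exchanges stiffness and compliance.

**Lemma 2.3.** *$X$ is a (strict) subsolution of an instance if and only if $X^{-1}$ is a (strict) supersolution of its dual. In particular, inversion maps the solutions of one onto the solutions of the other.*

## 3 Bracketed Instances

We call an instance *bracketed* if it has a strict subsolution and a supersolution. Such instances are solved by the iteration used in practice.

> **Algorithm 1: Self-Consistent Iteration.**
> Start from any $X_0\succ0$. For $j=0,1,\dots$, set $Y_j=H(X_j)$ and
> $$X_{j+1}=\big(\mathbb ER_\ell(Y_j)\big)^{-1}-Y_j=\Phi(X_j).$$

**Theorem 3.1.** *A bracketed instance has exactly one solution $\bar X$. Algorithm 1 converges to it geometrically from every starting point, and every supersolution is $\succeq\bar X$.*

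*Proof.* Let $A$ be a strict subsolution and $B$ a supersolution. By Lemma 2.2, $tA$ is a strict subsolution for $0<t\le1$, so we may assume $A\preceq B$. The iterates $\Phi^j(B)$ decrease and stay above $\Phi(A)\succ A$. Hence they converge to a solution $\bar X\succ A$.

Given $X_0$, shrink $A$ further so that $A\preceq X_0$. Put $\Delta=\bar X-A\succ0$. Since $\Phi(A)\succ A$, there is $\theta\in(0,1)$ with $\Phi(A)\succeq\bar X-\theta\Delta$. Concavity along the line through $A$ and $\bar X$ gives
$$\Phi(\bar X-s\Delta)\succeq\bar X-\theta s\Delta\quad(0\le s\le1),\qquad \Phi(\bar X+s\Delta)\preceq\bar X+\theta s\Delta\quad(s\ge0).$$
Choose $s\ge0$ with $X_0\preceq\bar X+s\Delta$. By monotonicity and induction,
$$-\theta^j\Delta\preceq X_j-\bar X\preceq s\theta^j\Delta.$$
This proves convergence and uniqueness. If $X_0$ is a supersolution, its iterates decrease, so $X_0\succeq\bar X$. ∎

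## 4 General Instances

The soft and hard counts are
$$\mathbb E\dim(K\cap U)+\mathbb E\dim(E\cap U)<\dim U\qquad\text{for all subspaces }U\ne0,\tag{S}$$
$$\mathbb E\dim(D^\perp\cap W)+\mathbb E\dim(E^\perp\cap W)<\dim W\qquad\text{for all subspaces }W\ne0.\tag{H}$$
Duality exchanges them. Since $\dim\pi_WN=\dim W-\dim(N^\perp\cap W)$, the inequality in (H) is equivalent to
$$\mathbb E\dim\pi_WD+\mathbb E\dim\pi_WE>\dim W.\tag{6}$$

**Theorem 4.1.**

(a) *An instance has exactly one solution if and only if (S) and (H) hold. In that case it is bracketed, so Theorem 3.1 applies.*

(b) *If the left side of some inequality in (S) or (H) exceeds the right side, there is no solution.*

(c) *If one of these inequalities is an equality, there are either no solutions or infinitely many. There are none if $D=V$ almost surely, or if $K=0$ almost surely.*

### 4.1 Sufficiency of the Counts

The following lemma is the main step.

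**Lemma 4.2.** *Suppose $D$ spans and there is no strict supersolution. Then there are $X,Y\succeq0$, with $M=X+Y\ne0$ and $W=\operatorname{range}M$, such that for every $\eta>0$, as operators on $W$,*
$$\mathbb E\,\Gamma_{\pi_WE}(X+\eta M)\preceq M^{-1},\qquad \mathbb E\,\Gamma_{\pi_WD}(Y+\eta M)\preceq M^{-1}.\tag{7}$$
*Moreover, (6) fails for this $W$.*

*Proof.* Put $X_0=I$, $X_{j+1}=\Phi(X_j)+I$ and $Y_j=H(X_j)$. Since $X_1\succeq X_0$, the sequence $X_j$ is increasing. If it were bounded, its limit would satisfy $\Phi(X)=X-I$ and would be a strict supersolution. Hence $s_j=\|X_j+Y_j\|\to\infty$.

Let $(X,Y)$ be a subsequential limit of $(X_j,Y_j)/s_j$. Then $\|M\|=1$, and both $X$ and $Y$ vanish on $W^\perp$.

Let $z$ be a random vector for which $|z|$ and $\ell(z)$ are bounded. From $X_j\preceq X_{j+1}=G_\ell(Y_j)+I$ and (5),
$$(X_j+Y_j-I)[\mathbb Ez]\le\mathbb E\,\ell(z)+\mathbb E\,Y_j[z].$$
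Dividing by $s_j$ and passing to the limit gives
$$M[\mathbb Ez]\le\mathbb E\,Y[z].\tag{8}$$

Both sides of (8) depend only on $\pi_Wz$. Given a bounded random vector $w\in\pi_WD$, let $z\in D$ be its preimage of least norm. Apply (8) to $z\,\mathbb 1[\,|z|+\ell(z)\le r\,]$ and let $r\to\infty$. By dominated convergence, (8) holds for $w$.

Now take $w=\Gamma_{\pi_WD}(Y+\eta M)f$ with $f\in W$, and put $Q=\mathbb E\,\Gamma_{\pi_WD}(Y+\eta M)$. By (8) and (3),
$$M[Qf]\le\mathbb E\,(Y+\eta M)[w]=Q[f].$$
Thus $QMQ\preceq Q$, which means $Q\preceq M^{-1}$. The first inequality in (7) follows by the same argument, starting from (5) for $Y_j=G_{\iota_E}(X_j)$.

Finally, take the traces of the two inequalities in (7) against $X+\eta M$ and $Y+\eta M$ respectively, and add. By (3),
$$\mathbb E\dim\pi_WE+\mathbb E\dim\pi_WD\le(1+2\eta)\dim W.$$
Letting $\eta\to0$ shows that (6) fails. ∎

**Corollary 4.3.** *(H) implies that a strict supersolution exists, and (S) implies that a strict subsolution exists.*

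*Proof.* Condition (H) forces $D$ to span, so the first claim follows from Lemma 4.2. The second follows by applying the first to the dual instance and using Lemma 2.3. ∎

Together with Theorem 3.1, this proves sufficiency in Theorem 4.1(a).

### 4.2 Necessity of the Counts

We prove parts (b) and (c), which give the rest of (a). By duality it is enough to treat (S), provided we note that (H) holds automatically when $D=V$, because $E$ spans.

*Proof of Theorem 4.1(b).* Let $X$ be a solution and $Y=H(X)$. Equation (4) and condition (S) are unchanged by an invertible linear change of variables. We may therefore assume $X+Y=I$, so that
$$\mathbb E\,\Gamma_E(X)=I=\mathbb E\,R_\ell(Y).$$
Fix $U\ne0$ and write $\pi=\pi_U$. By (2),
$$\Gamma_{E\cap U}(X)\preceq\Gamma_E(X),\qquad\Gamma_{K\cap U}(Y)\preceq R_\ell(Y).\tag{9}$$
The expectations of the left sides are at most $I$ and have range in $U$. Hence they are at most $\pi$. By (3),
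$$\mathbb E\dim(E\cap U)+\mathbb E\dim(K\cap U)\le\operatorname{tr}(X\pi)+\operatorname{tr}(Y\pi)=\dim U.\qquad∎$$

*Proof of Theorem 4.1(c).* Continue with this notation, and suppose equality holds. As $X,Y\succ0$, both expectations above equal $\pi$. The differences of the two sides in (9) are positive semidefinite with mean $I-\pi$, so they vanish on $U$ almost surely.

Consequently $\Gamma_E(X)$ and $R=R_\ell(Y)$ commute with $\pi$, and $RU\subseteq K\cap U$. Their ranges $E$ and $D$ are invariant under $\pi$, and so are $E^\perp$ and $D^\perp$.

For $t$ near $1$, define the positive definite operators
$$X_t=X+(t-1)\pi X\pi,\qquad Y_t=Y+(t-1)\pi Y\pi.$$
Put $J_t=t^{-1}\pi+(I-\pi)=(X_t+Y_t)^{-1}$. We claim that $R_\ell(Y_t)=RJ_t$. We check the optimality condition for (2), writing $z=Rf$.

* If $f\in U^\perp$, then $z\in U^\perp$ and $Y_tz=Yz$. So $z$ remains the maximizer.
* If $f\in U$, then $z\in K\cap U$ and $f-Yz\in D^\perp$. Therefore
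$$f-Y_t(z/t)=\pi(f-Yz)+t^{-1}(I-\pi)(f-Yz)\in D^\perp,$$
and the new maximizer is $z/t$.

The same argument gives $\Gamma_E(X_t)=\Gamma_E(X)J_t$. Taking expectations yields $P(X_t)=J_t$, hence $H(X_t)=Y_t$, and $\mathbb ER_\ell(Y_t)=J_t$. So every $X_t$ is a solution.

If $D=V$ almost surely, the second case shows that $YRf=f$ for $f\in U$. Taking expectations gives $Yf=f$, so $Xf=0$. This contradicts $X\succ0$, so no solution exists. ∎

### 4.3 The Counts in Three-Dimensional Elasticity

**Theorem 4.4.** *In incompressible elasticity:*

* *(S) holds if and only if $\mathbb E\dim K<3$ and $K$ has no fixed vector.*
* *(H) holds if and only if $\mathbb E\dim D>3$ and $D$ spans.*

*In compressible elasticity, the same statements hold with one further requirement each. For every unit vector $\nu$, (S) requires $\mathbb E\dim(K\cap E_\nu)<2$, and (H) requires $\mathbb E\dim(D^\perp\cap E_\nu^\perp)<2$.*

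The proof computes the generic intersections of $E_\xi$ with all subspaces, and is given in Appendix B. Combining it with Theorem 4.1 gives two consequences.

**Corollary 4.5 (Four slip systems).** *Consider an incompressible, linearly viscous polycrystal. Let $K=0$, and let $D$ be the span of the slip systems of a random grain. A self-consistent viscosity exists if and only if $D$ spans and $\mathbb E\dim D>3$. It is then unique.*

**Corollary 4.6 (Pores, fluids and rigid particles).** *Mix arbitrary compressible solids of positive definite stiffness with volume fractions $\phi$ of pores, $\psi$ of compressible inviscid fluid, and $\chi$ of rigid particles. There is exactly one self-consistent stiffness if and only if $6\phi+5\psi<3$ and $\chi<1/2$.*

Indeed, the soft modes of the fluid are the traceless strains. The two further requirements in Theorem 4.4 read $3\phi+2\psi<2$ and $3\chi<2$, and both follow from the stated inequalities.

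## 5 The Slip-System Scaling Law

We now work with incompressible flow, so $\dim V=5$ and $\dim E=2$.

**Crystals and Textures.** A crystal has finitely many slip systems, whose Schmid tensors span $V$. Each system is either soft or hard. The texture is a random rotation, and $\mu_1,\dots,\mu_p$ denote the rotated Schmid tensors. Let $N$ be the span of the soft ones, and let $k=\dim N$.

We call the texture *nondegenerate* if $N$ has no fixed vector when $k\le3$, and $N$ spans when $k\ge3$.

Every texture with a density is nondegenerate. Indeed, a vector that lies in the rotated copies of a subspace for a set of rotations of positive Haar measure lies in all of them, by analyticity. Rotations act irreducibly on $V$, so the vector is zero or the subspace is $V$. This applies to both $N$ and $N^\perp$.

**The Variational Estimate.** Let $\alpha_1,\dots,\alpha_p$ be positive measurable functions of the rotation. They define a linear polycrystal with compliance
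$$S=\sum_i\alpha_i\,\mu_i\otimes\mu_i\succ0.$$
Its self-consistent compliance $\bar S(\alpha)$ is the unique solution of the instance $(S,E^\perp)$. By Lemma 2.3, it is the inverse of the solution of $(S^{-1},E)$.

Set $\tau_i=1$ for soft systems and $\tau_i=\Lambda\ge1$ for hard ones. For a stress exponent $1<m<\infty$, put
$$\varphi_i(s)=\frac{\tau_i}{m+1}\Big|\frac{s}{\tau_i}\Big|^{m+1},\qquad v_i(\alpha)=\sup_s\ \{\alpha s^2-\varphi_i(s)\}.$$
The variational self-consistent estimate of the effective stress potential [dBP95, NGP01] is
$$\Psi(\sigma)=\sup_\alpha\Big\{\bar S(\alpha)[\sigma]-\mathbb E\sum_iv_i(\alpha_i)\Big\}.$$
For $m=1$, it is $\bar S(\alpha)[\sigma]$ with $\alpha_i=1/(2\tau_i)$. The *flow stress* $\bar\tau$ in the direction of $\sigma\ne0$ is defined by $\Psi(\sigma)=\bar\tau^{-m}|\sigma|^{m+1}/(m+1)$.

**Theorem 5.1.** *Fix a crystal, a nondegenerate texture, a grain shape and $1\le m<\infty$. There are $c,C>0$ such that, for all $\Lambda\ge1$ and all loading directions,*
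$$c\Lambda^\gamma\le\bar\tau\le C\Lambda^\gamma,\qquad\gamma=\begin{cases}1,&k\le2,\\ 1/2,&k=3,\\ 0,&k\ge4.\end{cases}$$

The proof has two ingredients. The first solves the ideal medium in the critical case, where Theorem 4.1 leaves existence undecided. The second transfers information from an ideal medium to media of finite contrast. Both are proved in Appendix C.

**Lemma 5.2.** *If $k=3$ and the texture is nondegenerate, then $(\iota_N,E)$ has a solution.*

**Lemma 5.3.** *Fix any instance of the form $(\iota_N,E)$. There is a constant $C$ with the following property. Let $L$ be a random positive definite operator with $L\preceq A+B$. Here $A,B\succeq0$ are random, $A$ vanishes on $N$, and*
$$\mathbb E\|A\|\le a,\qquad\mathbb E\|B\|\le b,\qquad 0<b\le a.$$
*Then the solution $\bar X$ of $(L,E)$ satisfies:*

1. $\bar X\preceq 2aI$.
2. $\bar X\preceq C\sqrt{ab}\,I$, *if $(\iota_N,E)$ has a solution and $N$ has no fixed vector.*
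3. $\bar X\preceq CbI$, *if $(\iota_N,E)$ has a strict supersolution.*

*Proof of Theorem 5.1.* The constants below may change from line to line. They do not depend on $\Lambda$, $\alpha$ or $\sigma$. We first prove two linear estimates, for $0<b\le a$.

*Upper estimate.* Suppose $\mathbb E\alpha_i\le a$ for soft systems and $\mathbb E\alpha_i\le b$ for hard ones. We claim that
$$\bar S(\alpha)\preceq Ca^{1-\gamma}b^\gamma I.\tag{10}$$
Apply Lemma 5.3 to $(\iota_{N^\perp},E^\perp)$, which is the dual of $(\iota_N,E)$. Take $A$ and $B$ to be the soft and hard parts of $S$.

For $k\ge4$, use part 1. For $k=3$, use part 2, with Lemmas 5.2 and 2.3. For $k\le2$, the instance $(\iota_N,E)$ satisfies (S) by Theorem 4.4. Its dual then has a strict supersolution by Corollary 4.3, and part 3 applies.

*Lower estimate.* Suppose $\alpha_i=a$ for soft systems and $\alpha_i=b$ for hard ones. We claim that
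$$\bar S(\alpha)\succeq ca^{1-\gamma}b^\gamma I.\tag{11}$$
We have $S\succeq ca\,\pi_N$ and $S\succeq cbI$. Averaging and inverting gives
$$S^{-1}\preceq Cb^{-1}\pi_{N^\perp}+Ca^{-1}\pi_N.$$
Apply Lemma 5.3 to $(\iota_N,E)$, with these two terms as $A$ and $B$. For $k\le2$, use part 1. For $k=3$, use part 2. For $k\ge4$, condition (H) holds by Theorem 4.4, so part 3 applies. The resulting bounds on $\bar S(\alpha)^{-1}$ are $C/b$, $C/\sqrt{ab}$ and $C/a$, which give (11).

*The nonlinear estimate.* For $m=1$, the theorem follows from (10) and (11). For $m>1$, put
$$q=\frac{m+1}{m-1},\qquad\delta=\Lambda^{-2m/(m+1)}.$$
Direct maximization gives $v_i(\alpha)=c_m\alpha^q$ for soft systems and $v_i(\alpha)=c_m(\alpha/\delta)^q$ for hard ones, with $c_m>0$.

If $\mathbb E\sum_iv_i(\alpha_i)=\rho^q<\infty$, Jensen's inequality lets us take $a=C\rho$ and $b=C\delta\rho$ in (10). Conversely, for any $\rho>0$ we may use the constant choice $a=\rho$, $b=\delta\rho$ in (11). Hence
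$$\sup_{\rho>0}\big\{c\rho\,\delta^\gamma|\sigma|^2-p\,c_m\rho^q\big\}\le\Psi(\sigma)\le\sup_{\rho>0}\big\{C\rho\,\delta^\gamma|\sigma|^2-\rho^q\big\}.$$
Since $q/(q-1)=(m+1)/2$, both bounds are positive constant multiples of
$$\big(\delta^\gamma|\sigma|^2\big)^{(m+1)/2}=\Lambda^{-m\gamma}|\sigma|^{m+1}.\qquad∎$$

## A Omitted Proofs of Section 2

*Proof of Lemma 2.2.* Write $R=R_\ell(Y)$ and $f=(\mathbb ER)^{-1}e$. By (2),
$$\ell(z)+Y[z]\ge2f\cdot z-R[f].$$
If $\mathbb Ez=e$, the right side has mean $(\mathbb ER)^{-1}[e]$. Equality holds for $z=Rf$, which is bounded and has mean $e$. This proves (5). Subtracting $Y[e]$ gives
$$G_\ell(Y)[e]=\min_{\mathbb Ez=e}\ \mathbb E\big(\ell(z)+Y[z-e]\big).\tag{12}$$

The right side is a minimum of nonnegative, nondecreasing affine functions of $Y$, each with a nonnegative constant term. So $G_\ell$ is positive semidefinite, monotone and concave, and it satisfies the two scaling inequalities. Concavity gives continuity on the open cone $Y\succ0$. For $\ell=\iota_E$ the constant terms vanish, so $H$ is homogeneous. The properties of $\Phi$ follow by composition.

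Finally, $\mathbb ER_\ell(H(X))=(\Phi(X)+H(X))^{-1}$ and $P(X)=(X+H(X))^{-1}$. Inversion reverses the order, which gives the last claim. ∎

*Proof of Lemma 2.3.* We first show that
$$R_{\ell^*}(Y^{-1})=Y-YR_\ell(Y)Y.\tag{13}$$
The substitution $z\mapsto Y^{1/2}z$ reduces this to the case $Y=I$. Diagonalize $\ell$ in an orthonormal basis, with eigenvalues $\lambda\in[0,\infty]$. Then $\ell^*$ has eigenvalues $1/\lambda$, and (13) becomes $(1+1/\lambda)^{-1}=1-(1+\lambda)^{-1}$.

Let $Y=H(X)$, and mark the tensors of the dual instance with a star. Applying (13) to $\iota_E$ gives
$$P^*(X^{-1})=X-X(X+Y)^{-1}X=(X^{-1}+Y^{-1})^{-1}=Y-YP(X)Y.$$
Hence $H^*(X^{-1})=Y^{-1}$. Applying (13) to $\ell$ now gives
$$\mathbb ER_{\ell^*}(Y^{-1})-P^*(X^{-1})=Y\big(P(X)-\mathbb ER_\ell(Y)\big)Y.\qquad∎$$

## B Omitted Proofs of Section 4

**Lemma B.1.** *Let $W$ be a subspace of the symmetric $3\times3$ matrices. For almost every $\xi$, the space $W\xi=\{\sigma\xi:\sigma\in W\}$ has dimension $\min\{\dim W,3\}$. The only exceptions are the spaces $W=E_\nu^\perp=\{\sigma:\sigma\nu=0\}$, for which the dimension is $2$.*

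*Proof.* Assume $W\ne0$, and let $r=\max_\xi\dim W\xi$. Outside a proper algebraic set, we have both $\dim W\xi=r$ and $W\xi\not\subseteq\xi^\perp$. Call such $\xi$ generic.

Let $\xi$ be generic, and let $\sigma\in W$ satisfy $\sigma\xi=0$. We claim that the range of $\sigma$ lies in $W\xi$. Choose $\sigma_1,\dots,\sigma_r\in W$ with $\sigma_1\xi,\dots,\sigma_r\xi$ independent. If $\sigma\zeta\notin W\xi$ for some $\zeta$, then for small $t\ne0$ the vectors $\sigma_i(\xi+t\zeta)$ and $\sigma(\xi+t\zeta)=t\sigma\zeta$ are independent. This contradicts the definition of $r$.

By symmetry, the range of $\sigma$ also lies in $\xi^\perp$. So it lies in $W\xi\cap\xi^\perp$, which has dimension $r-1$. Counting the symmetric matrices with range in this space gives
$$\dim W-r\le r(r-1)/2.$$
Thus $r=\min\{\dim W,3\}$, unless $r=2$ and $\dim W=3$.

In that case, for every generic $\xi$, the space $W$ contains some $u\otimes u\ne0$ with $u\perp\xi$. Finitely many planes cannot cover the generic directions, so infinitely many pairwise nonparallel $u$ occur. No three of them are linearly independent, since otherwise $r=3$. Hence they all lie in one plane $\nu^\perp$. Any three of the matrices $u\otimes u$ then span $E_\nu^\perp$, so $W=E_\nu^\perp$. Conversely, this space has $r=2$. ∎

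*Proof of Theorem 4.4.* For almost every $\xi$, Lemma B.1 determines
$$\dim(E_\xi^\perp\cap W)=\dim W-\dim W\xi,\qquad\dim(E_\xi\cap U)=3-\dim U^\perp\xi.$$
In the compressible case, (S) therefore says
$$\mathbb E\dim(K\cap U)<\min\{\dim U,3\},\tag{14}$$
with the right side replaced by $2$ when $U=E_\nu$. Condition (H) says the same about $D^\perp$, with $E_\nu^\perp$ as the exceptional spaces.

The inequalities (14) with $\dim U\le3$ hold exactly when $K$ has no fixed vector. Those with $\dim U\ge3$ hold exactly when $\mathbb E\dim K<3$. This proves the compressible case.

In the incompressible case, $U$ consists of traceless matrices. So $U\ne E_\nu$ and $E^0_\xi\cap U=E_\xi\cap U$, and (S) is exactly (14). Taking orthogonal complements within the five-dimensional space $V$,
$$\dim\pi_WE^0_\xi=2-\dim(E^0_\xi\cap W^\perp)=\min\{\dim W,2\}.$$
Thus (H) says
$$\mathbb E\dim(D^\perp\cap W)<\min\{\dim W,2\}.\tag{15}$$
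As before, this holds for all $W\ne0$ exactly when $D^\perp$ has no fixed vector and $\mathbb E\dim D^\perp<2$. ∎

## C Omitted Proofs of Section 5

### C.1 Solving the Critical Medium

*Proof of Lemma 5.2.* Here $K=D=N$ has dimension $3$, spans, and has no fixed vector. Consequently (14) and (15) hold for all proper nonzero subspaces.

*Step 1: A limiting pair.* For any $X\succ0$ and $Y=H(X)$, identity (3) gives
$$\operatorname{tr}\big(Y\,\mathbb E\Gamma_N(Y)\big)=3=5-\operatorname{tr}\big(XP(X)\big)=\operatorname{tr}\big(YP(X)\big).$$
So there is no strict supersolution. Let $X,Y,M,W$ now be given by Lemma 4.2. The hard count fails at $W$, so $W=V$ and $M\succ0$.

Write $P_\eta=\mathbb E\Gamma_E(X+\eta M)$ and $Q_\eta=\mathbb E\Gamma_N(Y+\eta M)$. Both are $\preceq M^{-1}$. By (3),
$$\operatorname{tr}\big((X+\eta M)(M^{-1}-P_\eta)\big)+\operatorname{tr}\big((Y+\eta M)(M^{-1}-Q_\eta)\big)=10\eta.$$
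All four factors are positive semidefinite. Hence, as $\eta\to0$,
$$X(M^{-1}-P_\eta)X\to0,\qquad Y(M^{-1}-Q_\eta)Y\to0.\tag{16}$$
If $X,Y\succ0$, this gives $P(X)=M^{-1}=\mathbb E\Gamma_N(Y)$, and $X$ is a solution. It remains to show that $U=\ker X\oplus\ker Y$ is zero. The sum is direct because $M\succ0$.

*Step 2: $U$ is $0$ or $V$.* Let $v\in\ker Y$, so that $Xv=Mv$. By (16), $P_\eta[Xv]\to X[v]$. On the other hand, (2) gives
$$\Gamma_E(X+\eta M)[Xv]\le X[v]-\min_{e\in E}X[v-e].$$
The minimum therefore vanishes almost surely. Thus $\ker Y\subseteq E+\ker X$, and so $\dim(E\cap U)\ge\dim\ker Y$ almost surely. In the same way, $\dim(N\cap U)\ge\dim\ker X$.

If $U\ne0$, the soft count fails at $U$, which forces $U=V$. In that case $\dim\ker Y\le2$, and so $\dim\ker X\ge3$.

*Step 3: $U\ne V$.* Suppose $\dim\ker X\ge3$. The determinant is an odd function on $\ker X$, so it vanishes at some nonzero $f\in\ker X$. A singular traceless symmetric matrix has eigenvalues $\lambda,0,-\lambda$. Hence $f=u\odot\xi_0$, with $\xi_0$ a unit vector and $u\perp\xi_0$.

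Put $e(\xi)=(u-(u\cdot\xi)\xi)\odot\xi\in E_\xi^0$. Since $e(\xi_0)=f\in\ker X$, we have $X[e(\xi)]=O(|\xi-\xi_0|^2)$. Testing (2) on multiples of $e(\xi)$ gives, for $\xi$ near $\xi_0$,
$$\Gamma_{E^0_\xi}(X+\eta M)[f]\ge\frac{(f\cdot e(\xi))^2}{(X+\eta M)[e(\xi)]}\ge\frac{c}{|\xi-\xi_0|^2+\eta}.$$
The sphere is two-dimensional and the density of $\xi$ is bounded below. So $P_\eta[f]\to\infty$ as $\eta\to0$, contradicting $P_\eta\preceq M^{-1}$. ∎

### C.2 Passing to Finite Contrast

*Proof of Lemma 5.3.* The instance $(L,E)$ satisfies (S) and (H), so it is bracketed. Taking $z\equiv e$ in (12) gives $\bar X\preceq\mathbb EL\preceq(a+b)I$, which proves part 1.

For the other parts, let $X$ be the assumed solution or strict supersolution of $(\iota_N,E)$, and let $Y=H(X)$. By homogeneity, $tX$ is a supersolution of $(L,E)$ exactly when
$$\mathbb ER_{L/t}(Y)\succeq P(X).\tag{17}$$
In that case $\bar X\preceq tX$ by Theorem 3.1.

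Fix a unit vector $f$, and put $z_0=\Gamma_N(Y)f$ and $w=f-Yz_0$. Both are bounded in terms of $Y$ alone. For $0\le s\le1$, test (2) with $z=z_0+sw$. Since $Az_0=0$,
$$R_{L/t}(Y)[f]\ge\Gamma_N(Y)[f]+2s|w|^2-s^2Y[w]-\frac{s^2A[w]+B[z]}{t}.$$
Let $\kappa_0\ge0$ be the least eigenvalue of $\mathbb E\Gamma_N(Y)-P(X)$, and let $\kappa=\min_{|f|=1}\mathbb E|w|^2$. Taking expectations gives
$$\mathbb ER_{L/t}(Y)[f]-P(X)[f]\ge\kappa_0+2\kappa s-C_1\Big(s^2+\frac{s^2a+b}{t}\Big),\tag{18}$$
where $C_1$ depends only on $Y$.

For part 3, we have $\kappa_0>0$. Choosing $s=0$ and $t=C_1b/\kappa_0$ gives (17).

For part 2, note that $w=0$ only if $Y^{-1}f\in N$. Since $N$ has no fixed vector, $\kappa>0$. Choose $s=\sqrt{b/a}$ and $t=2C_1\sqrt{ab}/\kappa$. The right side of (18) is then at least $\kappa s-C_1s^2$, so (17) holds if $s\le\kappa/C_1$. If instead $s>\kappa/C_1$, part 1 gives
$$\bar X\preceq 2aI\preceq\frac{2C_1}{\kappa}\sqrt{ab}\,I.\qquad∎$$
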